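\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bott}{\mathsf b}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
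\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\hsp}{hsp}
\DeclareMathOperator{\tr}{tr}

\title{Motivic BPS Invariants of Higher Length Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the strong rationality conjecture holds for the motivic BPS invariants of a simple threefold flop if and only if the flop has length one. For every longer flop the invariants of rank two depend on the Euler characteristic, and there are nonzero invariants of arbitrarily large rank. In length two we prove that the expected formulas, previously known for Hodge structures, do hold for rational Chow motives. The obstruction is a fixed-point invariant of the monodromy, which survives localisation of the Grothendieck ring of varieties.
\end{abstract}

\maketitle

\section{Introduction}

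A simple flopping contraction $Y\to\Spec R$ collapses one rational curve $C$ in a smooth threefold. It has a length $1\le\ell\le6$ and Gopakumar--Vafa invariants $n_1,\dots,n_\ell$, and Donaldson--Thomas theory refines these numbers to motives. One presents $Y$ by a symmetric quiver with potential, and writes the generating series of its nilpotent representations as
\[
 \Phi(t)=\Sym\Bigl(\sum_\delta\frac{\BPS_\delta}{\LL^{1/2}-\LL^{-1/2}}\,t^\delta\Bigr).
\]
The \emph{motivic BPS invariants} $\BPS_\delta$ lie in the localised Grothendieck ring $\Mot$ of varieties with monodromy. A dimension vector is determined by the rank $r$ and Euler characteristic $\chi$ of the corresponding complex on $C$, so we also write $\BPS_{r,\chi}$.

The strong rationality conjecture of Pandharipande--Thomas \cite{PT} predicts that the numerical invariants do not depend on $\chi$. For flops this is known, see Koseki \cite{Kos}, and Davison \cite{Dav} has conjectured the analogue for Hodge structures. We say that \emph{motivic strong rationality} holds if, for $r\neq0$, the class $\BPS_{r,\chi}$ depends only on $|r|$. Davison--Meinhardt \cite{DM17} proved this in length one.

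For length two, van Garderen \cite{vG} studied a family $Y_{a,b}$, with $a\ge2$ and $1\le b\le\infty$, which is now known to contain all such flops \cite{BW}. He computed every $\BPS_\delta$ except when $k=|r|\ge2$ divides $\chi$. In that case he showed $\BPS_\delta=\BPS_{k,0}$, and proved the formulas
\begin{equation}\label{eq:expected}
 \BPS_{2,0}=\BPS_{2,1}=\LL^{-1/2}(1-[\mu_a]),\qquad \BPS_{k,0}=0\quad(k\ge3)
\end{equation}
\emph{after realisation in monodromic mixed Hodge structures}. For arbitrary length, Davison \cite{Dav} proved that the Hodge realisation of $\BPS_{k,0}$ vanishes for $k>\ell$. The motivic vanishing and symmetry theorems of \cite{vG22} do not cover these multiples of stable classes. Our goal is to decide what happens to them.

\subsection{Main results}

The natural hope is that the realisation can be dropped. This is false for every flop of higher length.

\begin{introthm}\label{thm:A}
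Let $Y\to\Spec R$ be a simple flopping contraction of length $\ell\ge2$. Then in $\Mot$:
\begin{enumerate}
\item $\BPS_{2,0}\neq\BPS_{2,1}$;
\item there are classes $\delta$ of arbitrarily large rank with $\BPS_\delta\ne0$. If $\ell\le3$, then $\BPS_{k,0}\neq0$ for infinitely many $k$;
\item for $Y_{a,b}$ with $a\le b$, one has $\BPS_{2^j,0}\ne0$ for every $j\geq1$.
\end{enumerate}
In particular, motivic strong rationality holds for a simple flop if and only if it has length one.
\end{introthm}

Thus both formulas in \eqref{eq:expected} fail in $\Mot$, for all $(a,b)$. They nevertheless hold at a level which is finer than Hodge structures. Let $\chi_\Ch$ denote the realisation in the localised Grothendieck ring of rational Chow motives with monodromy.

\begin{introthm}\label{thm:B}
For every $Y_{a,b}$ one has
\[
 \chi_\Ch(\BPS_{2,0})=\chi_\Ch\bigl(\LL^{-1/2}(1-[\mu_a])\bigr),\qquad \chi_\Ch(\BPS_{k,0})=0\quad(k\ge3).
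\]
Hence the whole of \cite[Theorem A]{vG}, and with it strong rationality, holds for Chow motives.
\end{introthm}

It is shown in \cite{vG} that the Hodge realisations do not classify flops. This statement does lift to $\Mot$. Recall that $Y_{a,a}$ and $Y_{a,\infty}$ are not isomorphic.

\begin{corollary}\label{cor:classify}
For $a\le b\le\infty$ the motivic BPS invariants of $Y_{a,b}$ are independent of $b$. Hence motivic BPS invariants do not classify flops.
\end{corollary}

Theorem \ref{thm:A} concerns the ring $\Mot$ and the operation $\Sym$ of \cite{DM15,vG}. We make no claim about other quotients of this ring, and we do not prove an analogue of Theorem \ref{thm:B} for $\ell\geq 3$.

\subsection{Fixed loci of the monodromy}

By Theorem \ref{thm:B}, the proof of Theorem \ref{thm:A} needs an invariant that rational motives do not see. We use the fixed locus of the monodromy. Modulo $\LL-1$ this is well defined, and it is closely related to the motivic Serre invariant \cite{LS,NS}. The difficulty is that $\LL-1$ is invertible in $\Mot$. Let $\Mot^\circ\subset\Mot$ be the subring generated by varieties with monodromy and by $\LL^{-1}$.

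\begin{introthm}\label{thm:C}
Let $\Gamma\subset\hat\mu$ be a closed pro-$p$ subgroup. Sending $X$ to the Hodge spectrum of $X^\Gamma$, with $\LL$ set equal to $1$, gives a well-defined ring homomorphism on $\Mot^\circ$.
\end{introthm}

We prove this by lifting the invariant to a graded one, using connective K-theory. The use of graded integral invariants to see past the localisation goes back to Ekedahl \cite{Eke}. The homomorphism does not commute with $\Sym$, because an invariant zero-cycle need not be supported on fixed points. For Theorem \ref{thm:A}(2) we play this against the fact that the framed partition function is a polynomial, in the spirit of Larsen--Lunts \cite{LL}.

\subsection{Outline of the paper}

Sections \ref{sec:flops} and \ref{sec:tools} collect what we need about flops and DT theory, and prove Corollary \ref{cor:classify}. Theorems \ref{thm:C}, \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:fixed}, \S\ref{sec:failure} and \S\ref{sec:chow} respectively.

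\section{Flopping Geometry}\label{sec:flops}

Let $Y\to\Spec R$ be a simple flopping contraction of length $\ell$, with $R$ complete local. We fix any symmetric quiver with potential whose completed Jacobi algebra is Van den Bergh's noncommutative crepant resolution. If the potential is a formal series, vanishing cycles along the nilpotent locus are defined by arcs as in \cite{KS,Le}. We use three facts.

\medskip\noindent\textbf{(G1)} \cite{DW,vG21}. For a suitable generic stability condition, the sheaves $\cO_C(-1)$ and $\cO_{rC}$, $1\le r\le\ell$, correspond to stable modules $S$, of class $(1,0)$ and $(r,1)$ respectively. The semistable modules of the same phase as $S$ are its iterated self-extensions, and the noncommutative deformation algebra of $S$ is finite dimensional. If $\ell=1$, the stable modules of nonzero rank are twists and shifts of $\cO_C$, and the same statements hold for them.

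\medskip\noindent\textbf{(G2)} \cite[Theorems C.3 and 4.1]{Kos}. For $r>0$ the numerical BPS invariant of class $(r,\chi)$ is $n_r$. It is nonzero exactly when $r\le\ell$.

\medskip\noindent\textbf{(G3)} \cite[Theorem 1.3, Corollary 1.6]{BW}. For $\ell\ge2$ the deformation algebra of $\cO_C(-1)$ has two generators. For $\ell=2$ its abelianisation is the Milnor algebra of a singularity of type $D$. For $\ell\ge3$ the tuple $(n_1,\dots,n_\ell)$ is one of
\[
 (6,3,1),\quad(7,n,1),\quad(6,5,2,1),\quad(8,6,4,2,1),\quad(6,6,4,3,2,1).
\]

For $Y_{a,b}$ we use the presentation of \cite{vG}. The invariants $\BPS_{k,0}$ are then those of the two-loop quiver with potential $x^2y-y^{2a}-y^{2b+1}$, where the last term is absent if $b=\infty$.

\section{The DT Toolbox}\label{sec:tools}

\subsection{Rings of motives}

Let $K$ be the Grothendieck group of complex varieties with a good $\hat\mu$-action, in which an equivariant vector bundle of rank $r$ over $X$ has class $\LL^r[X]$. Suppose $\G_m$ acts on $X$ and $f$ is a function of weight $h>0$. Put
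\[
 [X,f]=[f^{-1}(0)]-[f^{-1}(1)],
\]
where $\mu_h$ acts on the second term only. These classes generate $K$. The product and the operations $\sigma^n$ of \cite{DM15} are
\[
 [X,f]\,[X',f']=[X\times X',f+f'],\qquad \sigma^n[X,f]=[\Sym^nX,{\textstyle\sum} f].
\]
One sets $\LL^{1/2}=[\A^1,z^2]$ and $\Sym(cT)=\sum\sigma^n(c)T^n$. The operations satisfy $\sigma^n(\LL c)=\LL^n\sigma^n(c)$, and they extend to $\Mot=K[[\GL_n]^{-1}\mid n\geq 1]$. The image $\Mot^\circ$ of $K[\LL^{-1}]$ is stable under them.

The \emph{Hodge spectrum} is a ring homomorphism
\[
 \hsp\colon\Mot^\circ\to\Z[u^\alpha v^\beta\mid\alpha,\beta\in\Q,\ \alpha+\beta\in\Z].
\]
The residue of $\alpha$ modulo $\Z$ records the monodromy. We normalise so that $\hsp(\LL)=uv$ and $\hsp(\LL^{1/2})=-\theta$, where $\theta=(uv)^{1/2}$. The map commutes with $\Sym$ if each monomial $m$ is given $\Sym(mT)=(1-mT)^{-1}$. We write $\lambda^2$ and $\psi^2=\sigma^2-\lambda^2$ for the usual operations on the target.

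We call $\alpha-\beta$ the \emph{degree} of $u^\alpha v^\beta$. Let $g$ be a weighted homogeneous isolated singularity in $d$ variables, of weights $w_i$ and weighted degree one, and put $c(g)=\sum(1-2w_i)$. By Steenbrink \cite{St}, $(-1)^d\hsp[\A^d,g]$ is a sum of monomials of degree at most $c(g)$, exactly one of which has degree $c(g)$. For an ADE singularity $c(g)<1$.

\subsection{Loop quivers}

For a potential $W$ on a quiver with one vertex, let $\Phi_W(T)$ be the nilpotent partition function and $\BPS_k(W)$ its invariants. We call $W$ \emph{Jacobi-finite} if its completed Jacobi algebra is finite dimensional. We need three more known results.

\medskip\noindent\textbf{(L1)} \cite[\S3.4, \S3.5, \S6.4]{vG}, \cite{HZ}. Formal changes of variables preserve $\Phi_W$, and a Jacobi-finite potential is formally equivalent to each of its sufficiently long truncations. A stable module $S$ as in (G1) has a polynomial potential $W_S$ of order $\ge3$, whose completed Jacobi algebra is the deformation algebra of $S$. It satisfies $\BPS_{k[S]}=\BPS_k(W_S)$.

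\medskip\noindent\textbf{(L2)} \cite{DM15}. For one loop, $\BPS_1(y^d)=\LL^{-1/2}(1-[\mu_d])$ and $\BPS_k(y^d)=0$ for $k\geq2$.

\medskip\noindent\textbf{(L3)} \cite{DM20}, \cite[Theorem B]{Dav}. If $W$ is Jacobi-finite, then $\BPS_k(W)$ realises to the class of a genuine rational monodromic mixed Hodge structure. Its dimension is the numerical invariant $\omega_k$. If the coarse moduli space $M_k$ is smooth, it is the vanishing cohomology of $\tr W$ at the origin of $M_k$. For any Jacobi-finite symmetric quiver with potential one has $\omega_d\geq0$, the Hodge realisation vanishes when $\omega_d=0$, and $\sum|d|^2\omega_d$ is at most the dimension of the Jacobi algebra.

\medskip
For two loops, $M_1=\A^2$ and $M_2=\A^5$. Write $x=\xi+x_0$ and $y=\eta+y_0$, with $x_0,y_0$ traceless. Coordinates on $M_2$ are $\xi,\eta$ and the scalars
\[
 \alpha=x_0^2,\qquad 2\beta=x_0y_0+y_0x_0,\qquad\gamma=y_0^2.
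\]
The simple modules form the locus $\beta^2\neq\alpha\gamma$. We record that
\begin{equation}\label{eq:traces}
\begin{aligned}
 \tfrac12\tr x^2y&=\xi^2\eta+\alpha\eta+2\xi\beta,&\tfrac12\tr x^3&=\xi^3+3\xi\alpha,\\
 \tfrac12\tr xy^3&=\xi(\eta^3+3\eta\gamma)+\beta(3\eta^2+\gamma),\quad&\tfrac12\tr y^n&=\textstyle\sum_j\binom n{2j}\eta^{n-2j}\gamma^j.
\end{aligned}
\end{equation}

Let $H_k$ be the smooth variety of $k$-dimensional representations with a generating vector. It is projective over $M_k$, and we let $N_k\subset H_k$ be the fibre over the origin. Filter a pair (module, vector) by the submodule which the vector generates, and apply the integration map of the Hall algebra \cite[\S3.3]{vG}. For two loops this gives the standard framing identity
\begin{equation}\label{eq:framed}
 Z_W(T):=\frac{\Phi_W(\LL T)}{\Phi_W(T)}=\sum_k\LL^{-k^2/2}\Bigl([N_k]-\int_{N_k}\psi_{\tr W}\Bigr)T^k,
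\end{equation}
where $\psi_{\tr W}$ is the motivic nearby cycle on $H_k$. We write $Z_k$ for the coefficient of $T^k$. By the definition of the BPS invariants,
\begin{equation}\label{eq:ak}
 Z_W=\Sym\Bigl(\sum_k a_kT^k\Bigr),\qquad a_k=\LL^{1/2}\,[\PP^{k-1}]\,\BPS_k(W).
\end{equation}
All $Z_k$ lie in $\Mot^\circ$, so by induction all $a_k$ do. If $W$ is Jacobi-finite then $Z_W$ is a \emph{polynomial}, since $N_k$ contains no critical point when $k$ exceeds the dimension of the Jacobi algebra.

If $W$ is weighted homogeneous, there is also a version without the nilpotency condition:
\begin{equation}\label{eq:global}
 [(\tr W)^{-1}(0)]-\int_{(\tr W)^{-1}(0)}\psi_{\tr W}=[H_k,\tr W].
\end{equation}
Indeed, the analogous formula holds on $\Rep_k$ by Nicaise--Payne \cite{NP}, and each side is obtained from its analogue on $\Rep_k$ by the framing identity.

\subsection{Changing the potential}

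Let $\K$ be the field of Puiseux series in $t$, with valuation ring $\cO$ and maximal ideal $\mathfrak m$. The motivic volume \cite[Theorem 2.5.1, Corollary 2.6.2]{NP} assigns a class $\Vol(S)\in K$ to each semialgebraic set over $\C((t))$. It is additive and invariant under semialgebraic bijections, and $\Vol(S\times\PP^1)=(\LL+1)\Vol(S)$. For a smooth complex variety $X$, both $X(\cO)$ and $X(\K)$ have volume $[X]$. If $N\subset f^{-1}(0)$, then $\int_N\psi_f$ is the volume of the set of points of $X(\cO)$ which reduce into $N$ and satisfy $f=t$.

Give the loops positive weights, and let $W_0$ be homogeneous of weight $h$. For a $\G_m$-stable constructible set $U\subset H_k\setminus N_k$, consider the points $\lambda\cdot p$, where $\lambda\in\K^\times$ and $p\in H_k(\cO)$ reduces into $U$. Let $U^+$ be the set of those with $\lambda\in\mathfrak m$, and $U^-$ the set of those with $\lambda^{-1}\in\mathfrak m$. The image in $M_k$ determines $\lambda$ up to a unit. Since $H_k\to M_k$ is proper, the points reducing into $N_k$ form the set $N_k(\K)\sqcup(H_k\setminus N_k)^+$, and
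\[
 H_k(\K)\setminus H_k(\cO)=(H_k\setminus N_k)^-.
\]

\begin{lemma}\label{lem:hensel}
Suppose that $\tr W_0$ has no critical point in $U$. If all terms of $W-W_0$ have weight greater than $h$, there is a semialgebraic permutation of $U^+$ carrying $\tr W$ to $\tr W_0$. If they all have weight less than $h$ and $c\in\C[[t]]$, there is one of $U^-$ carrying $\tr W-c$ to $\tr W_0$.
\end{lemma}

\begin{proof}
The variety $H_k$ is covered by affine spaces with homogeneous coordinates, on each of which a fixed list of words applied to the generator is a basis. After partitioning $U$, we may assume that it lies in one chart, and that the derivative of $\tr W_0$ in the first coordinate has no zero on $U$. In the first case
\[
 \tr W(\lambda\cdot p)=\lambda^h\bigl(\tr W_0(p)+\lambda P(\lambda,p)\bigr)
\]
for a polynomial $P$. Let the first coordinate of $p$ range over its residue class, keeping the others fixed. By Hensel's lemma, $\tr W_0$ and $\tr W_0+\lambda P$ map this residue class bijectively onto the same residue class. Composing one map with the inverse of the other gives the permutation. It does not depend on the choice of $\lambda$, and it is semialgebraic by quantifier elimination. The second case is the same, with $\lambda^{-1}$ as the small parameter.
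\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classify}]
Take $W_0=x^2y-y^{2a}$. Its Jacobi algebra is graded of dimension $6a-3$, so every critical point of $\tr W_0$ lies in $N_k$. If $b\ge a$ then $y^{2b+1}$ has higher weight. By Lemma \ref{lem:hensel} and \eqref{eq:framed}, $\BPS_{k,0}$ does not depend on $b$. By \cite[Theorem A, Proposition 5.3]{vG}, every other invariant either equals one of these or is visibly independent of $b\geq a$.
\end{proof}

\section{Fixed Loci of the Monodromy}\label{sec:fixed}

Let $\cR$ be the target of $\hsp$ modulo $uv-1$. It is the group ring of the group of monomials modulo $uv$, in which $\theta$ has order two. From now on $\hsp$ takes values in $\cR$. Fix a closed pro-$p$ subgroup $\Gamma\subset\hat\mu$, and put
\[
 \Psi_\Gamma[X]=\hsp[X^\Gamma]\in\cR.
\]
The fixed locus of an equivariant vector bundle is a vector bundle over $X^\Gamma$. So $\Psi_\Gamma$ is an additive map on $K[\LL^{-1}]$ with $\Psi_\Gamma(\LL c)=\Psi_\Gamma(c)$.

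\subsection{Surviving the localisation}

\begin{theorem}\label{thm:smith}
If $c\in K$ is killed by a nonzero polynomial in $\LL$, then $\Psi_\Gamma(c)=0$. Hence $\Psi_\Gamma$ is defined on $\Mot^\circ$.
\end{theorem}

\begin{proof}
The relation $P(\LL)c=0$ holds in the Grothendieck group $K^{\mu_n}$ of $\mu_n$-varieties for some $n$. Let $G\subset\mu_n$ be the image of $\Gamma$. If $G$ is trivial, the claim follows because the spectrum, before reduction modulo $uv-1$, lies in a torsion-free $\Z[uv]$-module. So let $|G|=p^r>1$.

Fix a class $\tau$ of simple rational Hodge structures with $\mu_n$-action, taken up to Tate twist. For a smooth projective $\mu_n$-variety $X$, let $H_\tau(X)$ be the part of $H^*(X^G,\Q)$ of type $\tau$. We will construct an additive map $S\colon K^{\mu_n}\to\Z[s^{\pm1}]$ such that
\begin{equation}\label{eq:S}
 S(\LL c)=s^2S(c),\qquad S(X)|_{s=1}=\dim H_\tau(X).
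\end{equation}
Then $P(s^2)S(c)=0$, so $S(c)=0$. The Tate twists of a Hodge structure occur in cohomological degrees of a single parity. Hence their total multiplicity in the fixed locus of $c$ is zero. As $\tau$ is arbitrary, $\Psi_\Gamma(c)=0$.

\emph{Coefficients.} Let $h^*(X)=ku^*(X\times_GEG)$ be Borel equivariant connective K-theory. With $\bott$ the Bott class and $e$ the Euler class, of degrees $-2$ and $2$, its graded coefficient ring is
\[
 A=\Z[[w]][e,\bott]\big/\bigl(e\bott-w,\ [p^r](e)\bigr),\qquad [m](e)=\frac{(1+e\bott)^m-1}{\bott}.
\]
It is Noetherian, and $h^*(X)$ is finitely generated by induction on the cells of a $G$-CW structure. Let $\zeta$ be a primitive $p^r$-th root of unity. Setting $w=\zeta-1$ gives a quotient $B$ of $A$ and a localisation $F$ of $A$:
\[
 B=\Z_p[\zeta][e,\bott]/(e\bott-\zeta+1)\ \subset\ F=\Q_p(\zeta)[\bott^{\pm1}].
\]
The ring $B$ is a regular domain, and $B/\bott B=\F_p[e]$.

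For a proper subgroup $G'\subset G$, the module $h^*(G/G')$ is killed by $[\,|G'|\,](e)$, which is a unit in $F$. So restriction to $X^G$ becomes an isomorphism over $F$. On finite complexes with trivial action, $h^*(-)\otimes_AF$ agrees with $ku^*(-)\otimes_{\Z[\bott]}F$, as both are cohomology theories with the same coefficients. The Chern character therefore gives the localisation isomorphism
\begin{equation}\label{eq:loc}
 h^*(X)\otimes_AF\cong H^*(X^G,\Q)\otimes F.
\end{equation}

\emph{The invariant.} Let $L(X)$ be the image of $h^*(X)$ under the projection to $H_\tau(X)\otimes F$. It is a finitely generated, torsion-free, graded $B$-module of rank $\dim H_\tau(X)$. Since $B_{(\bott)}$ is a discrete valuation ring, $L(X)/\bott L(X)$ has the same rank over $\F_p[e]$. Hence
\[
 S(X)=(1-s^2)\sum_i\dim_{\F_p}\bigl(L(X)/\bott L(X)\bigr)^i\,s^i
\]
is a Laurent polynomial whose value at $1$ is $\dim H_\tau(X)$.

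\emph{Relations.} Let $V$ be a $\mu_n$-equivariant bundle of rank $d$ on $X$, and let $X'\subset X$ be smooth, closed and invariant of codimension $d$. Since $ku$ is complex oriented, there are $A$-linear isomorphisms
\[
 \bigoplus_{i=0}^{d-1}h^{*-2i}(X)\to h^*(\PP(V)),\qquad h^*(X)\oplus\bigoplus_{i=1}^{d-1}h^{*-2i}(X')\to h^*(\mathrm{Bl}_{X'}X).
\]
They are built from pullbacks, first Chern classes of equivariant algebraic line bundles, and the Gysin map of the exceptional divisor $E$. We claim that under \eqref{eq:loc} each of these operations respects the decomposition into types.

This is clear for pullbacks. On a fixed component, a first Chern class becomes $(\zeta^j\exp(\bott c_1)-1)/\bott$ for some $j$, with $c_1$ algebraic. On a fixed component contained in $E$, the Gysin map is multiplication by such a class. Any other fixed component meets $E$ transversally. There, by Riemann--Roch, the Gysin map is the ordinary one corrected by a Todd class. So each operation is an $F$-linear combination of $\mu_n$-equivariant morphisms of Hodge structures, up to Tate twist, which proves the claim.

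The two isomorphisms thus induce isomorphisms of the modules $L$, and
\[
 S(\PP(V))=\sum_{i=0}^{d-1}s^{2i}S(X),\qquad S(\mathrm{Bl}_{X'}X)-S(E)=S(X)-S(X').
\]
By Bittner's presentation \cite[\S7]{Bit}, $S$ extends additively to all $\mu_n$-varieties. The first formula gives $S(X\times\A^1_\rho)=s^2S(X)$ for every character $\rho$ of $\mu_n$, first for smooth projective $X$ and then for all $X$. Over a suitable stratification, every equivariant vector bundle is a sum of trivial bundles twisted by characters. So $S$ descends to $K^{\mu_n}$ and satisfies \eqref{eq:S}.
\end{proof}

\subsection{Symmetric powers}

Write $\Psi=\Psi_\Gamma$. Let $I\colon\cR\to\cR$ delete the monomials whose monodromy is nontrivial on $\Gamma$. For $r$ a power of $p$, define maps on $\Mot^\circ$ by
\[
 \Psi^{(1)}=\Psi,\qquad\Psi^{(r)}=I\circ(\Psi_{r\Gamma}-\Psi_{(r/p)\Gamma})\quad(r>1).
\]
For each $c$, almost all $\Psi^{(r)}(c)$ vanish, and
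\begin{equation}\label{eq:conserve}
 \sum_r\Psi^{(r)}(c)=I\hsp(c).
\end{equation}

\begin{prop}\label{prop:sym}
One has $\Psi[X,f]=\hsp[X^\Gamma,f]$. The map $\Psi$ is a ring homomorphism, and
\[
 \Psi\Sym\Bigl(\sum_ka_kT^k\Bigr)=\Sym\Bigl(\sum_nb_nT^n\Bigr),\qquad b_n=\sum_{kr=n}\Psi^{(r)}(a_k).
\]
\end{prop}

\begin{proof}
Here $\Gamma$ acts on $X$ through $\mu_h\subset\G_m$. On the complement of the $\Gamma$-fixed locus in $f^{-1}(0)$, the group $\G_m$ has no fixed points. So this complement has class divisible by $\LL-1$. This proves the first formula, and multiplicativity follows.

Let $X_r\subset X$ be the union of the $\Gamma$-orbits of size $r$. Then $\Psi^{(r)}[X,f]=\hsp[X_r/\Gamma,f]$. An invariant effective zero-cycle is uniquely a sum of orbits, so there is a $\G_m$-equivariant bijection
\[
 \coprod_{\sum rm_r=n}\ \prod_r\Sym^{m_r}(X_r/\Gamma)\longrightarrow(\Sym^nX)^\Gamma.
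\]
It pulls $\sum f$ back to the sum of the functions $\sum rf$ on the factors, and rescaling a function does not change its class. This proves the last formula for the series $[X,f]T^k$. Both sides turn sums into products, and neither changes when a coefficient is multiplied by $\LL$. The general case follows.
\end{proof}

Together, Theorem \ref{thm:smith} and Proposition \ref{prop:sym} prove Theorem \ref{thm:C}.

\section{Failure of Motivic Strong Rationality}\label{sec:failure}

\subsection{The potentials}

We call a Jacobi-finite two-loop potential $W$ \emph{simple} if its abelianisation is a singularity of type $D$ or $E$. After a formal change of variables, a simple potential is $W_0$ plus terms of higher weight, with $W_0$ as in the table. The auxiliary variable $z$ has weight $h/2$, where $h$ is the weight of $W_0$.
\[
\begin{array}{c|c|c|c}
 \text{type}&W_0&\text{weights of }x,y,z&h\\\hline
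 D_{n+1}\ (n\ge3)&x^2y+y^n&n-1,\ 2,\ n&2n\\
 E_6&x^3+y^4&4,\ 3,\ 6&12\\
 E_7&x^3+xy^3&6,\ 4,\ 9&18\\
 E_8&x^3+y^5&10,\ 6,\ 15&30
\end{array}
\]
To see this, lift a commutative change of variables which brings the abelianisation to normal form. A cyclic word of degree at most one in either letter is determined by its abelianisation. So the remaining terms have degree at least two in both letters, and $x^2y^2$ has weight greater than $h$. By (L1) we may assume $W$ is a polynomial of this form.

Writing $g$ for the abelianisation of $W_0$, we have
\[
 a_1=\LL^{-1}[\A^3,g+z^2].
\]
Let $\Gamma_2\subset\hat\mu$ be the pro-$2$ subgroup whose image in $\mu_h$ is $\{\pm1\}$. It negates exactly one variable. This is $x$ in type $D_{n+1}$ with $n$ even, $y$ in type $E_6$, and $z$ otherwise.

\begin{lemma}\label{lem:potentials}
Let $\ell\ge2$. The potential of $\cO_C(-1)$ is simple. Put $S=\cO_C(-1)$ if $\ell\le3$, and $S=\cO_{rC}$ with $r=\lfloor\ell/2\rfloor$ if $\ell\geq4$. Then $W_S$ is simple, and every monomial in $\hsp\BPS_k(W_S)$ has degree less than $1$, for all $k$.
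\end{lemma}

\begin{proof}
Recall that an isolated singularity is of type ADE if its Milnor number is at most $7$, or if it has corank two and Milnor number $8$. The first claim now follows from (G3), since the Milnor number is $n_1$.

By (G2), the potential $W_S$ has $\omega_k=n_{kr}$, where $r=1$ if $\ell\le3$. For $\ell\ge4$ we have $\omega_1\le6$, so there are at most two loops. As $\omega_2\ne0$, (L2) shows that there are exactly two. Thus $W_S$ is simple.

For $k\ge3$ we have $\omega_k\le1$, and a rational monodromic Hodge structure of dimension one has degree zero. For $k=1,2$ it is enough, by (L3), to show that $\tr W_S$ has an ADE singularity at the origin of $M_k$. For $k=1$ this has been shown. For $k=2$ it holds when $\omega_2\le7$. By (G3), in all other cases $W_S$ has type $D$ or $E_7$. Then \eqref{eq:traces} shows that $\tr W_0$ has Hessian of rank at least $4$ on $M_2=\A^5$. The same is true of $\tr W_S$, which degenerates to $\tr W_0$ under scaling. So the singularity has type $A$.
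\end{proof}

\subsection{Invariants of rank two}

\begin{lemma}\label{lem:leading}
If $W$ is simple, then $Z_2\equiv\LL^{-2}[H_2,\tr W_0]$ modulo $(\LL+1)\Mot^\circ$.
\end{lemma}

\begin{proof}
The only one-dimensional module over $\Jac(W_0)$ is the trivial one. So the critical points of $\tr W_0$ in $H_2\setminus N_2$ lie over simple modules. There $H_2\to M_2$ is a smooth conic bundle, whose fibres are the lines in the module. By \eqref{eq:traces}, the nonzero critical points in $M_2$ form the following set $O$, where coordinates that are not mentioned vanish:
\begin{itemize}
\item type $D_{n+1}$, $n$ even: $O$ is empty;
\item type $D_{n+1}$, $n=2m+1$: $\gamma\neq0$ and $\alpha=-n\gamma^m$;
\item types $E_6$ and $E_8$: $\beta\ne0$;
\item type $E_7$: $\eta\neq0$, $\gamma=-3\eta^2$ and $3\alpha=8\eta^3$.
\end{itemize}
In each case one of the scalars $x_0^2=\alpha$, $y_0^2=\gamma$ and $[x_0,y_0]^2=4(\beta^2-\alpha\gamma)$ agrees on $O$ with the square of a nowhere vanishing monomial in the coordinates, of the correct weight. By Hensel's lemma, this scalar has a semialgebraic square root on the set $O^+\subset M_2(\K)$, defined in the same way as $U^+$. The corresponding eigenline is a section of the conic bundle. So the part of $H_2(\K)$ over $O^+$ is semialgebraically $O^+\times\PP^1$.

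This part contributes a multiple of $\LL+1$ to $\int_{N_2}\psi$, both for $W$ and for $W_0$. By Lemma \ref{lem:hensel}, the remaining contributions for $W$ and $W_0$ are equal. We may therefore replace $W$ by $W_0$ in \eqref{eq:framed}. Finally, the nilpotent integral for $W_0$ differs from \eqref{eq:global} by the integral of the vanishing cycle over the preimage of $O$. That preimage is a $\PP^1$-bundle with a section, along which the vanishing cycle is pulled back from $M_2$. So the difference is again a multiple of $\LL+1$.
\end{proof}

\begin{prop}\label{prop:ranktwo}
If $W$ is simple and $\Gamma=\Gamma_2$, then $\Psi(a_2)\notin2\cR$.
\end{prop}

\begin{proof}
Since $2\Gamma$ acts trivially on $\A^3$, Proposition \ref{prop:sym} and \eqref{eq:conserve} give
\[
 \Psi(a_2)=\Psi(Z_2)-\sigma^2\Psi(a_1)-I\hsp(a_1)+\Psi(a_1).
\]
By Lemma \ref{lem:leading}, $\Psi(Z_2)\equiv\hsp[H_2^\Gamma,\tr W_0]$ modulo $2$. All congruences below are modulo $2$.

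\emph{Suppose $\Gamma$ negates $z$.} Put $V=\hsp[\A^2,g]$. Then $\Psi(a_1)=V$, $\hsp(a_1)=-\theta V$ and $I\hsp(a_1)=0$. The group acts trivially on $H_2$, and $\hsp(a_2)$ is even by \eqref{eq:ak} and (L3). So $\Psi(Z_2)\equiv\hsp(Z_2)\equiv\sigma^2(-\theta V)=\lambda^2V$, and
\[
 \Psi(a_2)\equiv-\psi^2V+V.
\]

In the other two cases, a point of $H_2^\Gamma$ is a $\Z/2$-graded module, generated in even degree, on which the negated loop is odd. The modules of graded dimension $(2,0)$ form $\Sym^2\A^1$. Those of dimension $(1,1)$ form $\A^3$, with coordinates the eigenvalues $s_0,s_1$ of the even loop and the square $c$ of the odd loop.

\emph{Suppose $\Gamma$ negates $x$.} Put $V=-\hsp[\A^1,y^n]$. Then $\Psi(a_1)=\theta V$. Using $x^2$ as a coordinate on $\A^3/\Gamma$ gives $I\hsp(a_1)=-\theta$. The potential in dimension $(1,1)$ is $c(s_0+s_1)+s_0^n+s_1^n$, which contributes $-V$ because $n$ is even. So $\Psi(Z_2)\equiv\lambda^2V-V$, and
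\[
 \Psi(a_2)\equiv-\psi^2V-V+\theta V+\theta.
\]

\emph{Suppose $\Gamma$ negates $y$.} Put $V=-\hsp[\A^1,x^3]$. Then $\Psi(a_1)=\theta V$ and $I\hsp(a_1)=-V$. The potential in dimension $(1,1)$ is $s_0^3+s_1^3+2c^2$. So $\Psi(Z_2)\equiv\lambda^2V-\theta V^2$, and
\[
 \Psi(a_2)\equiv-\psi^2V-\theta V^2+V+\theta V.
\]

In every case $V$ has a unique monomial $m$ of top degree. Its coefficient is one and its degree is positive. Since $m^2\neq\theta m^2$ in $\cR$, the coefficient of $m^2$ in $\Psi(a_2)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The potential of $\cO_C(-1)$ is simple and has $a_2=\LL^{1/2}(\LL+1)\BPS_{2,0}$. If $\BPS_{2,0}$ lay in $\Mot^\circ$, then $\Psi(a_2)$ would be even, contradicting Proposition \ref{prop:ranktwo}. On the other hand, $\BPS_{2,1}$ is the first invariant of the potential of $\cO_{2C}$. It is a normalised vanishing cycle at a point, so it lies in $\Mot^\circ$.
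\end{proof}

\subsection{Invariants of large rank}

\begin{lemma}\label{lem:product}
Let $b_{n,e}$, for $n\ge1$ and $e\in\Q$, be integers which are almost all zero. Suppose that $\prod(1-\mathsf z^eT^n)^{-b_{n,e}}$ is a polynomial in $T$, and that $b_{1,e_0}>0$ for some $e_0>0$. Then $\sum_nb_{n,E}\neq0$ for some $E\ge2e_0$.
\end{lemma}

\begin{proof}
Let $\zeta_n$ be a primitive $n$-th root of unity. The order of vanishing of the product at $T=\zeta_n\mathsf z^{-e/n}$ is $-\sum_{m\geq1}b_{mn,me}$. Hence
\[
 \sum_{m\ge1}b_{mn,me}\le0\quad\text{for all }n,e.
\]
Let $E$ be the largest exponent for which some $b_{n,E}$ is nonzero. The inequality for $(1,e_0)$ shows that $E\geq2e_0>0$. The inequality for $(n,E)$ then reads $b_{n,E}\le0$. So $\sum_nb_{n,E}<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Take $W=W_S$ as in Lemma \ref{lem:potentials}. In type $E_6$, let $\Gamma$ be the pro-$3$ subgroup with image $\mu_3\subset\mu_{12}$. In all other types let $\Gamma=\Gamma_2$. The fixed locus of $\Gamma$ in $\A^3$ is a coordinate plane. The restriction $g'$ of $g+z^2$ to it is
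\[
 y^n+z^2\ \ (n\geq4\text{ even}),\qquad y^4+z^2,\qquad\text{or}\qquad g\ \text{ of type }D_{2m+2},\,E_7,\,E_8.
\]
In each case $c(g')\ge\frac12$. So $\Psi(a_1)=\hsp[\A^2,g']$ has nonnegative coefficients, and contains a monomial of degree $e_0\geq\frac12$.

Suppose that almost all $\BPS_k(W)$ vanish. Then almost all the $b_n$ of Proposition \ref{prop:sym} vanish. Specialise $u^\alpha v^\beta\mapsto\mathsf z^{\alpha-\beta}$, and write $b_n=\sum_eb_{n,e}\mathsf z^e$. The series $\Psi Z_W$ is a polynomial and $b_1=\Psi(a_1)$. By Lemma \ref{lem:product}, $\sum_nb_n$ contains a term of degree at least $1$. But \eqref{eq:conserve} gives
\[
 \sum_nb_n=\sum_kI\hsp(a_k),
\]
and by Lemma \ref{lem:potentials} all terms on the right have degree less than $1$. This is a contradiction, so $\BPS_{k[S]}\ne0$ for infinitely many $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
By Corollary \ref{cor:classify} and a rescaling, we may take $W=W_0=x^2y+y^{2a}$. Then $Z_k=\LL^{-k^2/2}[H_k,\tr W]$. Let $\Gamma=\Gamma_2$ and $V=-\hsp[\A^1,y^{2a}]$.

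The varieties $H_k^\Gamma$ parametrise representations of the double cover of the quiver, with a generator at the even vertex. This cover has two vertices, a loop at each, and an arrow in each direction. Its Jacobi algebra is the smash product of $\Jac(W)$ with $\Z/2$, of dimension $2(6a-3)$. In dimension vectors $(1,0)$, $(0,1)$ and $(1,1)$ the Hodge BPS invariant is that of $y^{2a}$, by the computation in Proposition \ref{prop:ranktwo}. As $(1+1+4)(2a-1)=2(6a-3)$, all the other invariants vanish by (L3).

The moduli stacks of the cover have even dimension, so framing at the even vertex gives
\[
 \sum_k\hsp[H_k^\Gamma,\tr W]\,T^k=\Sym(-VT-VT^2)=\prod_{m}(1-mT)(1-mT^2),
\]
where $m$ runs over the monomials of $V$. Since $\Psi(\LL^{1/2})=-\theta$, we obtain
\[
 \Psi Z_W=\prod_m(1+\theta mT)(1-mT^2)=\Sym\bigl(\theta VT-(\psi^2V+V)T^2\bigr).
\]
So $b_n=0$ for $n>2$.

The monodromy of every $Z_k$, and hence of every $a_k$, factors through $\mu_{4a}$, in which $2\Gamma$ has trivial image. For $k\geq2$, Proposition \ref{prop:sym} therefore gives
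\[
 0=b_{2k}=\Psi(a_{2k})+I\hsp(a_k)-\Psi(a_k).
\]
For even $k$ the element $\hsp(a_k)$ is even, by \eqref{eq:ak} and (L3). Hence $\Psi(a_{2^j})\equiv\Psi(a_2)$ modulo $2$ for all $j\geq1$. This is nonzero by Proposition \ref{prop:ranktwo}.
\end{proof}

The last assertion of Theorem \ref{thm:A} follows from part (1) together with the case $\ell=1$. That case is \cite{DM17}. For an arbitrary presentation it also follows from (G1), (L1) and (L2), as every stable module of nonzero rank has potential $y^{n_1+1}$, or no loops if $n_1=1$.

\section{Chow Realisations for Length Two Flops}\label{sec:chow}

We realise $\Mot$ in the Grothendieck ring of rational Chow motives with $\hat\mu$-action, localised at the $[\GL_n]$. The product and the operations $\sigma^n$ are built from quotients by finite groups of products with Fermat varieties. They therefore make sense for such motives, and $\chi_\Ch$ respects them. Our plan is to evaluate an exponential sum, and then to pass to vanishing cycles. Exponential sums have been used in a similar way by Davison--P\u adurariu \cite{DP}.

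\subsection{An exponential sum}

For a variety $S$, let $\cE(S)$ be the Grothendieck group of constructible rational motives on $S\times\A^1$, modulo classes pulled back from $S$, with the $[\GL_n]$ inverted. An $S$-variety $X$ with a function $f$ has a class $\{X,f\}$. Additive convolution defines a product, and we put $\LL^{1/2}=\{\A^1,z^2\}$. For a polynomial $f$ in one variable, let $\zeta_f(T)=\sum_k\{\Sym^k\A^1,\tr f\}T^k$.

\begin{prop}\label{prop:exp}
Let $f(0)=0$, and define $f_1(w)=f(w^2)$ and $f_2(y^2)=f(y)+f(-y)$. Then in $\cE(\mathrm{pt})[[T]]$,
\[
 \sum_k\LL^{-k^2/2}\{H_k,\tr(x^2y+f(y))\}\,T^k=(1+\LL^{1/2}T)\,\frac{\zeta_{f_1}(T)}{\zeta_f(T)}\,\zeta_{f_2}(T^2)\,\zeta_{f_2}(\LL T^2).
\]
\end{prop}

\begin{proof}
We prove the identity for $f=0$, but relative to the space $\A^k$ of characteristic polynomials of $y$. Series are then multiplied by multiplying polynomials. On the right, the first factor is supported on the polynomials $1$ and $y$, the series $\zeta_{f_1}$ maps to the base by squaring roots, and $\zeta_{f_2}$ maps by $P(s)\mapsto P(y^2)$. Adding the function $\tr f(y)$ and pushing forward to a point gives the proposition. By the framing identity, the left side is $\Phi(\LL T)/\Phi(T)$, where
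\[
 \Phi(T)=\sum_k\LL^{-k^2/2}\{\Rep_k,\tr x^2y\}\,[\GL_k]^{-1}T^k.
\]

\emph{Reduction to finite fields.} Everything is defined over $\overline\Q$. By continuity and localisation, it suffices to check the identity at each scheme-theoretic point of $\A^k$. Over such a point, $y$ runs through finitely many conjugacy classes. Each class has a rational point over its field of definition. The centraliser is the unit group of an algebra, so Hilbert's Theorem 90 applies to it. The class therefore contributes the product of its own motive, which is Artin--Tate, and the class of the quadratic form $\tr x^2y$ in $x$. For rational motives, $\{\A^1,cz^2\}$ is $\LL^{1/2}$ times the quadratic character of $c\neq0$.

It follows that, after clearing denominators, the difference of the two sides has the form $\sum_jc_j\LL^{j/2}$ with $c_j$ virtual Artin motives. Spread this out over a finitely generated ring. By Chebotarev's theorem, the $c_j$ vanish if the associated exponential sums vanish over all large finite fields. We may assume that $-1$, $2$ and any given finite set of nonzero rational numbers are squares in $\F_q$. Let $\epsilon$ be the quadratic character and $\mathsf g$ the Gauss sum, so that $\mathsf g^2=q$.

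\emph{Two partition identities.} Let $a_\lambda(Q)$ be the order of the automorphism group of a module of type $\lambda$ over a discrete valuation ring with residue field of size $Q$. Put $\langle\lambda,\mu\rangle=\sum\lambda_i'\mu_i'$, and define
\[
 F_Q(X,Y)=\sum_{\lambda,\mu}\frac{Q^{\langle\lambda,\mu\rangle}X^{|\lambda|}Y^{|\mu|}}{a_\lambda(Q)\,a_\mu(Q)},\qquad G_s(X)=\sum_\lambda\frac{s^{\langle\lambda,\lambda\rangle}X^{|\lambda|}}{a_\lambda(s^2)}.
\]
Then
\begin{align}
 F_Q(QX,QY)/F_Q(X,Y)&=\bigl((1-X)(1-Y)(1-XY)(1-QXY)\bigr)^{-1},\label{eq:hua}\\
 G_s(s^2X)/G_s(X)&=\bigl((1-sX)(1-X^2)\bigr)^{-1}.\label{eq:mac}
\end{align}
The first is Hua's formula \cite{Hua} for the quiver $A_2$. The second follows from the Hall--Littlewood identity
\[
 \sum_\lambda P_\lambda(x;t)=\prod_i(1-x_i)^{-1}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}
\]
of \cite[III.5, Example 1]{Mac}, on setting $t=s^{-2}$ and $x_i=s^{1-2i}X$.

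\emph{Euler factors.} For a monic irreducible polynomial $\pi$, let $[\pi]$ be the corresponding variable, including its power of $T$. Let $\pi^-$ be the monic polynomial with the opposite roots, and put $\epsilon_\pi=\epsilon(\pi(0))$. The series $\zeta_{f_1}/\zeta_f$ has Euler factors $(1-\epsilon_\pi[\pi])^{-1}$.

For $\Phi$, decompose $\F_q^k=\bigoplus V_\pi$ into primary parts for $y$. The radical of $\tr x^2y$ is $\{x\mid xy+yx=0\}$. We normalise the Gauss sum of a form on a space of dimension $d$ by $\mathsf g^{-d}$, so that a nondegenerate hyperbolic form contributes $1$. The maps in both directions between $V_\pi$ and $V_{\pi'}$ carry such a form whenever $\pi'\neq\pi,\pi^-$. So $\Phi$ is an Euler product over the sets $\{\pi,\pi^-\}$, and there are three cases.

(i) Let $\pi\ne\pi^-$ and $Q=q^{\deg\pi}$, and let $V_\pi,V_{\pi^-}$ have types $\lambda,\mu$. On $\End V_\pi$ the form is nondegenerate. Up to squares its discriminant is $\prod_{i,j}(y_i+y_j)$, where the $y_i$ are the eigenvalues, and up to squares this is $\det(y|V_\pi)$. So it contributes $\epsilon_\pi^{|\lambda|}$, and likewise for $\pi^-$. The maps between the two parts contribute $Q^{\langle\lambda,\mu\rangle}$. The Euler factor is $F_Q(\epsilon_\pi[\pi],\epsilon_\pi[\pi^-])$, and \eqref{eq:hua} gives the corresponding factor of the right side.

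(ii) Let $\pi=y$. The form is defined over $\Q$, and its radical has dimension $\langle\lambda,\lambda\rangle$. By our choice of $q$ it contributes $\mathsf g^{\langle\lambda,\lambda\rangle}$. The Euler factor is $G_{\mathsf g}([y])$. By \eqref{eq:mac}, the ratio is $(1+\mathsf g[y])/\bigl((1-[y]^2)(1-q[y]^2)\bigr)$, as required.

(iii) Let $\pi=\pi^-\ne y$. The semisimple part of $y$ generates a field $E$ of size $Q^2$, where $Q=q^{\deg\pi/2}$, and $\epsilon_\pi=-1$. Put $m=|\lambda|=\dim_EV_\pi$. Split $\End V_\pi$ into the spaces of $\rho$-semilinear maps, for $\rho\in\mathrm{Gal}(E/\F_q)$. The summands with $\rho^2\neq1$ form nondegenerate hyperbolic pairs. For $\rho=1$, the computation in (i) over $E$ and the Hasse--Davenport relation give $(-\epsilon_\pi)^m=1$. For $\rho$ of order two, the form is the trace of a Hermitian form on $E^{m^2}$, whose radical has dimension $\langle\lambda,\lambda\rangle$. A nondegenerate Hermitian line has Gauss sum $-Q$, and $\langle\lambda,\lambda\rangle\equiv m^2$ modulo $2$. So this summand contributes $Q^{\langle\lambda,\lambda\rangle}$. The Euler factor is $G_Q([\pi])$. By \eqref{eq:mac}, the ratio is $\bigl((1+[\pi])(1-[\pi])(1-Q[\pi])\bigr)^{-1}$, as required.
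\end{proof}

\subsection{Passing to vanishing cycles}

For a function $f$ on a variety $X$, put
\[
 \nu(X,f)=\sum_{c\in\C}\bigl([f^{-1}(c)]-\Vol(f^{-1}(c+t))\bigr)\,\mathrm e^c,
\]
an element of the group ring of $\C$ over $K[\LL^{-1}]$. For $X$ smooth and $f$ proper this is the total motivic vanishing cycle. By Lunts--Schn\"urer \cite{LSch}, $\nu$ is multiplicative for convolution.

Moreover, $\chi_\Ch\nu(X,f)$ depends only on $\{X,f\}$. Indeed, by Forey \cite[Theorem 1.1]{For}, the class of the motivic volume of a $\C((t))$-variety in the Grothendieck group of quasi-unipotent motives depends only on the class of its motive. With rational coefficients, the latter category has a bounded weight structure whose heart consists of Chow motives with $\hat\mu$-action. So the two Grothendieck groups agree \cite{Bon}.

Suppose now that $W$ is $W_0$ plus terms of lower weight, where $\Jac(W_0)$ is finite dimensional. By Lemma \ref{lem:hensel}, the volume of $\{\tr W=c\}\setminus H_k(\cO)$ is independent of $c\in\C[[t]]$. For general $c\in\C$ the fibre is smooth, so this volume is zero. Hence $\nu(H_k,\tr W)$ is the integral of the vanishing cycle over the whole critical locus, graded by critical values.

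\begin{proof}[Proof of Theorem \ref{thm:B}]
By Corollary \ref{cor:classify} we may assume that $b<a$ or $b=\infty$. Write $W=x^2y+f(y)$, and let $n=\min(2a,2b+1)$ be the order of $f$. The previous paragraph applies to $W$, and also to the one-loop potentials $f$, $f_1$ and $f_2=-2s^a$. Let $y_j$ be the nonzero critical points of $f$, which are all nondegenerate, and put
\[
 \Pi(T)=\prod_j\bigl(1+\LL^{1/2}\mathrm e^{f(y_j)}T\bigr).
\]
We apply $\chi_\Ch\nu$ to Proposition \ref{prop:exp}.

The relations of the uncompleted algebra $\Jac(W)$ are $xy+yx=0$ and $x^2+f'(y)=0$. They imply that $y^2$ is central and that $y^{2a-1}x=0$. So each finite dimensional module is uniquely the direct sum of a nilpotent module and of copies of the rigid one-dimensional modules $(x,y)=(0,y_j)$. The integration map turns this decomposition into a product. A rigid module has the invariants of the quiver without arrows, so it contributes $\Sym(\LL^{1/2}T)=1+\LL^{1/2}T$, graded by its critical value. The left side thus becomes $Z_W\cdot\Pi$.

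On the right, (L2) and Thom--Sebastiani show that a critical point at which the potential vanishes to order $d$, after subtracting its value, contributes $\Sym((1-[\mu_d])T)$. Each $y_j$ gives two nondegenerate critical points of $f_1$ and one of $f$, so together these contribute $\Pi$. Cancelling $\Pi$ leaves
\[
 \chi_\Ch Z_W=\chi_\Ch\Sym\Bigl(\bigl(\LL^{1/2}+[\mu_n]-[\mu_{2n}]\bigr)T+(1+\LL)(1-[\mu_a])T^2\Bigr).
\]
Comparison with \eqref{eq:ak} gives the stated formulas. The invariants not computed motivically in \cite{vG} are equal to the $\BPS_{k,0}$ by \cite[Proposition 5.3]{vG}, so the last assertion follows.
\end{proof}

\end{document}
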